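\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{{\cal K}}
\newcommand{\U}{{\cal U}}
\newcommand{\W}{{\cal W}}
\newcommand{\A}{{\cal A}}
\newcommand{\tr}{\,{\rm tr}\,}

\begin{document}
\begin{titlepage}

\begin{center}
\Large
{\bf Exact Brane Cosmologies in Heterotic M--Theory\\
on an Arbitrary Calabi--Yau Three--Fold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1in}

\begin{abstract}
\noindent Five--dimensional heterotic M--theory is considered for an
arbitrary Calabi--Yau three--fold, with bulk five--branes and three--form
flux. It is shown that every BPS wall of the theory supports an exact,
non--linear truncation to the bosonic sector of four--dimensional
${\cal N}=1$ supergravity with $h^{2,1}+1$ chiral multiplets and the flux
superpotential. Each solution of the truncated theory therefore generates
a curved braneworld, and no symmetry of the world--volume is required. A
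converse is also established: for generic brane charges, none of the
remaining K\"ahler and five--brane moduli of the wall can be added to the
truncation. The late--time attractor is identified for a class of Bianchi
type I models with flux and a dynamical axion. In the isotropic models
with fixed complex structure, the brane separation generically oscillates
infinitely often near the initial singularity.
\end{abstract}

\end{titlepage}

At strong coupling, the ${\rm E}_8\times{\rm E}_8$ heterotic string is
described by eleven--dimensional supergravity on an interval with a gauge
multiplet at each end \cite{hw}. Reduction on a Calabi--Yau three--fold,
$X$, leads to a gauged five--dimensional supergravity whose ground state
is a BPS domain wall \cite{losw}. The ends of the interval are
three--branes, one of which is identified with the observed universe.
Five--branes wrapped on curves in $X$ appear as further three--branes
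between them \cite{bl}. Because the wall varies along the interval, a
solution of the four--dimensional effective theory usually provides only
an approximate solution in five dimensions \cite{blo,cgls,ku}. One would
like to know when the correspondence is exact.

Separable Friedmann--Robertson--Walker solutions were found by Lukas,
Ovrut and Waldram \cite{low} and by Reall \cite{reall}. Lidsey dispensed
with the symmetry by showing that every solution of four--dimensional
gravity with a massless scalar generates a pair of curved branes
\cite{lidsey}. He later included a bulk axion with a gradient along the
interval, which gives the scalar an exponential potential \cite{lidsey2}.
Lehners and Stelle identified the pseudoscalar partner of the massless
scalar and obtained a consistent truncation to ${\cal N}=1$ supergravity
with one chiral multiplet and no superpotential \cite{ls}. To our
knowledge, theirs is the largest such truncation found for this theory.
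Analogous reductions exist for other gauged supergravities \cite{llp} and
on half--supersymmetric branes \cite{branes}, and some non--separable
heterotic solutions are known for special world--volumes
\cite{cgls,ccglp,cst}.

The constructions of Refs.\ \cite{low,reall,lidsey,lidsey2,ls} apply to
the universal sector, where the shape of $X$ is frozen. In a general
compactification the K\"ahler moduli vary along the interval, the wall is
known only implicitly, and there are complex structure moduli,
five--branes and flux. In this paper we derive an exact truncation in that
general setting and then prove that, for generic charges, it exhausts the
moduli that can be lifted exactly. We work with the
action\footnote{The signature is $(-,+,+,+,+)$. The indices $A,B$ are
five--dimensional and $\mu,\nu$ are four--dimensional. The remaining ranges
are $i,j=1,\ldots,h^{1,1}$, $I,J,K,L=0,\ldots,h^{1,1}$ and
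$m,n=1,\ldots,h^{2,1}$. A prime denotes $\partial/\partial y$ and an
asterisk denotes complex conjugation.}
\begin{equation}
\label{action}
S=\int d^4x\int_0^1 dy\,\sqrt{-g}\,{\cal L}_5+S_{\rm CS}+S_{\rm GH}
+\sum_r\int d^4x\sqrt{-g_r}\,\frac{[q_i]_r\,b^i}{V},
\end{equation}
where
\begin{align}
{\cal L}_5={}&R-\frac{(\partial V)^2+(D\sigma)^2}{2V^2}
-\frac12\gamma_{ij}(b)\,\partial b^i\cdot\partial b^j
-\frac14\gamma_{ij}(b)F^i_{AB}F^{jAB}\nonumber\\
&-2k_{m\bar n}\,\partial z^m\cdot\partial z^{n*}
-\frac{\partial\xi^TM\,\partial\xi}{2V}
-\frac{\gamma^{ij}(b)\,q_iq_j}{2V^2},
\label{lagrangian}\\
D\sigma={}&d\sigma-q_i\A^i+\frac12\langle\xi,d\xi\rangle,
\qquad F^i=d\A^i .
\end{align}
This is the action of Refs.\ \cite{losw,bl,glo}, with the fields rescaled
by constants and the three--form potential dualized to the scalar $\sigma$.
The volume of $X$ is $V$. Its shape moduli obey $\K(b)=1$, where
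$\K(b)=\frac16d_{ijk}b^ib^jb^k$ is the intersection form, and
$\gamma_{ij}=-\partial_i\partial_j\ln\K$ is positive definite on the
K\"ahler cone. The complex structure moduli, $z^m$, have K\"ahler potential
$k=-\ln(i\int\Omega\wedge\Omega^*)$. The axions $\xi$ take values in
$H^3(X,\mathbb R)$, on which $\langle\,,\rangle$ is the intersection
pairing and $M(z)$ is the positive Hodge metric. The Chern--Simons term,
$S_{\rm CS}$, is proportional to
$\int d_{ijk}\A^i\wedge F^j\wedge F^k$, and $S_{\rm GH}$ denotes the
Gibbons--Hawking terms.

The branes are labelled by $r$ and have induced metrics $g_r$. They
comprise the orbifold planes at $y=0,1$ and any number of five--branes,
which we place at fixed values of $y$ by a choice of coordinates. The
charges $q_i$ are constant on each segment between neighbouring branes and
jump by $[q_i]_r$ across a brane, with the convention that $q_i=0$ outside
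the interval. The fields living on the branes are not
excited.\footnote{A five--brane carries an axion. After the dualization,
its current is proportional to the jump $[D_\mu\sigma]$ and enters the
action quadratically. This current vanishes below, so it does not
contribute to the first variation. The equation of motion of the axion is
recovered by varying $\sigma$ independently on the two sides of the brane,
and we allow such variations.} On the orbifold planes, $\A^i_\mu$ vanishes
and $\xi$ takes the fixed values
\begin{equation}
\xi(0)=0,\qquad \xi(1)=N .
\end{equation}
The class $N\in H^3(X,\mathbb R)$ is the Neveu--Schwarz three--form flux
\cite{glo2}. Throughout, `exact' means exact in the theory (\ref{action}).

We begin by writing
\begin{equation}
\label{metric}
ds_5^2=e^{-B}f_{\mu\nu}dx^\mu dx^\nu+e^{2B}dy^2,\qquad \A^i=\chi^i\,dy ,
\end{equation}
where for the moment every function depends on both $x^\mu$ and $y$. Only
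$g_{\mu y}$ and $\A^i_\mu$ have been omitted, and their equations will be
imposed separately. The curvature $\bar R_{\mu\nu}$ and the operators
$\nabla$ and $\Box$ refer to $f_{\mu\nu}$. As in the superfield description
of the theory \cite{cst}, it is helpful to combine the fields into
\begin{equation}
T^I=t^I+i\chi^I,\qquad t^0=V,\quad t^i=e^Bb^i,\quad \chi^0=\sigma ,
\end{equation}
and to define
\begin{equation}
p_I=\frac{\partial}{\partial t^I}\ln\left[t^0\K(t)\right],\qquad
\gamma_{IJ}=-\frac{\partial p_J}{\partial t^I}.
\end{equation}
From now on, $\K$ and $\gamma$ are evaluated at $t$ unless an argument is
shown. Then $\K=e^{3B}$, and homogeneity gives
\begin{gather}
\gamma_{IJ}t^J=p_I,\qquad p_it^i=3,\qquad p_It^I=4,\qquad
t^L\partial_L\gamma_{IJ}=-2\gamma_{IJ},\label{euler}\\
\gamma_{ij}\,dt^idt^j=3\,dB^2+\gamma_{ij}(b)\,db^idb^j .\label{split}
\end{gather}

The Gauss--Codazzi decomposition along $y$ reduces the Einstein--Hilbert
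and Gibbons--Hawking terms, up to a four--dimensional divergence, to the
density
\begin{equation}
\label{gravity}
\sqrt{-f}\left\{\bar R-\frac32(\nabla B)^2+\frac1\K\left[3B'^2
-\frac32B'\tr\Theta+\frac14(\tr\Theta)^2-\frac14\tr\Theta^2\right]\right\},
\end{equation}
where $\Theta^\mu{}_\nu=f^{\mu\rho}f'_{\rho\nu}$. The potential and the
$y$--derivatives of $V$ and $b^i$ also enter with the factor
$\sqrt{-f}/\K$. To combine these terms, let
\begin{equation}
E_0=V'-q_it^i,\qquad E_i=p_i'-\frac{q_i}{V},\qquad \W=\frac{q_it^i}{V}.
\end{equation}
Since $p_i'=-\gamma_{ij}t^{j\prime}$ and $t^iE_i=-3B'-\W$, expanding the
squares and using Eq.\ (\ref{split}) shows that on each segment
\begin{align}
&3B'^2-\frac{V'^2}{2V^2}-\frac12\gamma_{ij}(b)b^{i\prime}b^{j\prime}
-\frac{\gamma^{ij}q_iq_j}{2V^2}\nonumber\\
&\qquad=-\frac{E_0^2}{2V^2}-\frac12\left(\gamma^{ij}-t^it^j\right)E_iE_j
+\K\left(\frac{\W}{\K}\right)' .
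\label{squares}
\end{align}
We integrate the last term by parts. Its surface contribution is
$-\sum_r\sqrt{-f}\,[\W]_r/\K$, which cancels the brane terms in
Eq.\ (\ref{action}). Its bulk contribution combines with the second term in
square brackets in Eq.\ (\ref{gravity}) to give
$\sqrt{-f}\,t^iE_i\tr\Theta/(2\K)$. The Chern--Simons term and its entire
first variation vanish, because $\A^i$ and $F^i$ all contain the factor
$dy$. Without any approximation, the action has become
\begin{align}
S=\int d^4x\,dy\sqrt{-f}\,\Big[&\bar R
-\frac12\gamma_{IJ}\nabla T^I\cdot\nabla T^{J*}
-2k_{m\bar n}\nabla z^m\cdot\nabla z^{n*}-\U\nonumber\\
&-\frac{\nabla\sigma\cdot\langle\xi,\nabla\xi\rangle}{2V^2}-{\cal Q}\Big],
\label{reduced}
\end{align}
where
\begin{align}
\U={}&\frac{\xi'^TM\xi'}{2V\K},\\
{\cal Q}={}&\frac1\K\Big[\frac{E_0^2+(D_y\sigma)^2}{2V^2}
+\frac12(\gamma^{ij}-t^it^j)E_iE_j+2k_{m\bar n}z^{m\prime}z^{n*\prime}
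-\frac12t^iE_i\tr\Theta\nonumber\\
&\qquad+\frac14\tr\Theta^2-\frac14(\tr\Theta)^2\Big]
+\frac{\nabla\xi^TM\nabla\xi}{2V}
+\frac{\langle\xi,\nabla\xi\rangle^2}{8V^2}.
\end{align}

Every term of ${\cal Q}$ is quadratic in the quantities that are set to
zero by the conditions
\begin{equation}
\label{conditions}
E_I=0,\qquad D_y\sigma=0,\qquad z^{m\prime}=0,\qquad f'_{\mu\nu}=0,\qquad
\nabla_\mu\xi=0 .
\end{equation}
When these hold, the first variation of ${\cal Q}$ vanishes, together with
its surface terms at the branes. In particular, the junction conditions for
the metric and for $V$, $b^i$, $\sigma$ and $z^m$ are satisfied. Varying the
rest of Eq.\ (\ref{reduced}) and using $\partial_I\U=-p_I\U$, we find
\begin{gather}
\bar R_{\mu\nu}=\frac12\gamma_{IJ}\nabla_{(\mu}T^I\nabla_{\nu)}T^{J*}
+2k_{m\bar n}\nabla_{(\mu}z^m\nabla_{\nu)}z^{n*}+\frac12\U f_{\mu\nu},
\label{einstein}\\
\Box T^I+\frac12\gamma^{IL}\partial_J\gamma_{KL}\,
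\nabla T^J\cdot\nabla T^K=-t^I\U ,\label{Teq}\\
\Box z^l+\Gamma^l_{mn}\nabla z^m\cdot\nabla z^n
=\frac12k^{l\bar n}\partial_{\bar n}\U ,\label{zeq}\\
\left(\frac{M\xi'}{V\K}\right)'=0 ,\label{xieq}
\end{gather}
where $\Gamma^l_{mn}$ is the connection of $k_{m\bar n}$. The penultimate
term in Eq.\ (\ref{reduced}) adds to Eq.\ (\ref{xieq}) a multiple of
$\nabla\cdot(V^{-2}\nabla\sigma)$. We have dropped it because it vanishes
by the imaginary part of the $I=0$ component of Eq.\ (\ref{Teq}).

It remains to impose the equations of the omitted fields. For a metric
$e^{2A}f_{\mu\nu}(x)dx^\mu dx^\nu+e^{2B}dy^2$, with $A$ and $B$ arbitrary
functions, the Ricci tensor has components
\begin{align}
R_{\mu y}={}&-3\left(\nabla_\mu A'-A'\nabla_\mu B\right),\label{ricci1}\\
R_{\mu\nu}={}&\bar R_{\mu\nu}-\nabla_\mu\nabla_\nu(2A+B)
+2\nabla_\mu A\nabla_\nu A-\nabla_\mu B\nabla_\nu B\nonumber\\
&+2\nabla_{(\mu}A\nabla_{\nu)}B+(\ldots)f_{\mu\nu}.\label{ricci2}
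\end{align}
The pure trace term will not be needed. Under the conditions
(\ref{conditions}), only $V$ and $b^i$ contribute to the $(\mu y)$--component
of the stress tensor. Setting $A=-B/2$ and using Eq.\ (\ref{split}), the
corresponding Einstein equation is
\begin{equation}
\label{momentum}
3\nabla_\mu B'=\gamma_{IJ}\,t^{I\prime}\,\nabla_\mu t^J .
\end{equation}
To linear order, $\A^i_\mu$ enters the action through the replacements
$\nabla_\mu\chi^i\to\nabla_\mu\chi^i-\A^{i\prime}_\mu$ and
$\nabla_\mu\sigma\to\nabla_\mu\sigma-q_i\A^i_\mu$. Its equation is therefore
\begin{equation}
\label{maxwell}
\left(\gamma_{ij}\nabla_\mu\chi^j\right)'=\frac{q_i}{V^2}\nabla_\mu\sigma .
\end{equation}
Eqs.\ (\ref{xieq}) and (\ref{maxwell}) include the requirement that the
expressions in parentheses be continuous across the five--branes.

The first of the conditions (\ref{conditions}) is the flow
\begin{equation}
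\label{flow}
V'=q_it^i,\qquad p_i'=\frac{q_i}{V},
\end{equation}
with $t^I$ continuous. It implies $(\ln V\K)'=E_0/V-t^iE_i=0$. In terms of
a coordinate $u$ with $du=dy/V$, its solution on each segment is
\begin{equation}
\label{line}
p_i=c_i+q_iu,\qquad V\K={\rm constant},
\end{equation}
for constants $c_i$. These are the BPS walls of Refs.\ \cite{losw,bl}. Let
$\hat t^I(y)$ be any such wall that stays inside the K\"ahler cone. The
flow is invariant under a rescaling of $t^I$, so we may normalize the wall
by $\hat V\K(\hat t)=1$. We now complexify this rescaling and take
\begin{equation}
\label{ansatz}
T^I=T(x)\,\hat t^I(y),\quad T=s+i\chi,\qquad z^m=z^m(x),\qquad
f_{\mu\nu}=f_{\mu\nu}(x),\qquad \xi=Ny ,
\end{equation}
with $s>0$.

The conditions (\ref{conditions}) all hold. In particular,
$D_y\sigma=\chi(\hat V'-q_i\hat t^i)=0$, because $\langle N,N\rangle=0$.
Since $V\K=s^4$ is independent of $y$, Eq.\ (\ref{xieq}) is satisfied and
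\begin{equation}
\label{potential}
\U=\frac{v(z)}{2s^4},\qquad v(z)\equiv N^TM(z)N .
\end{equation}
Thus Eq.\ (\ref{zeq}) does not involve $y$. The left--hand side of
Eq.\ (\ref{momentum}) vanishes, and its right--hand side is
$(\ln V\K)'\nabla_\mu\ln s=0$. Next, Eq.\ (\ref{euler}) gives
$\gamma_{ij}\nabla_\mu\chi^j=\hat p_i\nabla_\mu\chi/s^2$. This is continuous,
and Eq.\ (\ref{maxwell}) reduces to the flow equation
$\hat p_i'=q_i/\hat V$. Finally, Eq.\ (\ref{euler}) implies
\begin{equation}
\gamma_{IJ}\hat t^I\hat t^J=\frac4{s^2},\qquad
\frac12\gamma^{IL}\partial_J\gamma_{KL}\,\hat t^J\hat t^K=-\frac{\hat t^I}{s}.
\end{equation}
The first relation removes all $y$--dependence from Eq.\ (\ref{einstein}).
The second reduces the $h^{1,1}+1$ equations (\ref{Teq}) to the single
equation
\begin{equation}
\label{single}
\Box T-\frac{(\nabla T)^2}{s}=-s\,\U .
\end{equation}

The surviving equations, (\ref{einstein}), (\ref{zeq}) and (\ref{single}),
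are those of the four--dimensional Lagrangian
\begin{equation}
\label{four}
{\cal L}_4=\bar R-\frac{2\,\nabla T\cdot\nabla T^*}{s^2}
-2k_{m\bar n}\nabla z^m\cdot\nabla z^{n*}-\frac{v(z)}{2s^4}.
\end{equation}
This is the bosonic sector of ${\cal N}=1$ supergravity with K\"ahler
potential and superpotential
\begin{equation}
\label{KW}
K=-4\ln(T+T^*)+k(z,z^*),\qquad W=2\sqrt2\int_X\Omega\wedge N ,
\end{equation}
where $W$ has the Gukov--Vafa--Witten form \cite{gvw}. To see this, recall
the identity $v=2e^k(|W_0|^2+k^{m\bar n}D_mW_0(D_nW_0)^*)$ for
$W_0=\int\Omega\wedge N$ \cite{fgk}. Together with
$K^{T\bar T}K_TK_{\bar T}=4$, it gives $\U=2e^K(|DW|^2-3|W|^2)$. In terms of
the original fields, the five--dimensional configuration is
\begin{gather}
ds_5^2=\frac{\hat V^{1/3}}{s}f_{\mu\nu}dx^\mu dx^\nu
+\frac{s^2}{\hat V^{2/3}}dy^2,\qquad V=s\hat V,\qquad
b^i=\hat V^{1/3}\hat t^i,\nonumber\\
\A^i=\chi\,\hat t^i\,dy,\qquad\sigma=\chi\hat V,\qquad \xi=Ny,\qquad
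z^m=z^m(x).
\label{lift}
\end{gather}

We have therefore shown that {\em for any Calabi--Yau three--fold, any BPS
wall with any number of five--branes, and any flux $N$, the configuration
(\ref{lift}) solves all of the five--dimensional field equations and
junction conditions if and only if $(f_{\mu\nu},T,z^m)$ solves the
four--dimensional supergravity (\ref{KW}).} The warping may be arbitrarily
strong and the fields need not vary slowly. All proper distances between
the branes are proportional to $s$.

The earlier results are special cases. Let $h^{1,1}=1$, with no
five--branes and with $z^m$ frozen. The wall is then $\hat t=1/H$ and
$\hat V=H^3$, where $H$ is linear in $u$ with slope $q/3$, and the metric is
$s^{-1}Hf_{\mu\nu}dx^\mu dx^\nu+s^2H^4du^2$. For $\chi=N=0$ this is the
solution of Ref.\ \cite{lidsey}, with string dilaton $\Phi=2\ln s$. For $N=0$
it is the truncation of Ref.\ \cite{ls}, and for $\chi=0$ it gives the axion
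gradient and exponential potential of Refs.\ \cite{low,lidsey2}.

The wall has further moduli, namely the ratios of the $t^I$ at $y=0$, the
positions of the five--branes, and the associated axions. We now ask
whether any of them can be retained. Consider a smooth family of walls,
labelled by a parameter $\lambda$, and let $\lambda$ become a function on
the world--volume. Explicitly, we suppose that the five--dimensional
equations are solved by
\begin{equation}
\label{family}
ds_5^2=e^{2A}f_{\mu\nu}(x)dx^\mu dx^\nu+e^{2B}dy^2,\qquad \A^i=\chi^idy ,
\end{equation}
where $A$, $B$, $V$, $b^i$, $\chi^i$, $\sigma$ and $z^m$ are functions of $y$
and $\lambda(x)$.\footnote{One could also add multiples of $d\lambda$ to $dy$
and to $\A^i$, with coefficients that depend on $y$ and $\lambda$ and vanish
on the branes. Such terms are removed by a redefinition of $y$ and a gauge
transformation.} For each $\lambda$, these functions describe a BPS wall in
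some coordinate $y$, with $D_y\sigma=0$ and $z^{m\prime}=0$, and $\xi$ is
$N$ times a function of $y$. No four--dimensional field equation is assumed.
We do assume that each value of $\lambda$ is attained at a point where
\begin{equation}
\label{independent}
\mbox{the trace--free parts of }\nabla_\mu\nabla_\nu\lambda\mbox{ and }
\nabla_\mu\lambda\nabla_\nu\lambda\mbox{ are linearly independent.}
\end{equation}
In a spatially homogeneous model with $\lambda$ a time coordinate, this
says simply that the shear is non--zero.

The trace--free part of the $(\mu\nu)$--component of the stress tensor is
proportional to that of $\nabla_\mu\lambda\nabla_\nu\lambda$. We subtract the
corresponding Einstein equations at two values of $y$, which eliminates
$\bar R_{\mu\nu}$. Eqs.\ (\ref{ricci2}) and (\ref{independent}) then show
that $\partial_\lambda(2A+B)$ is independent of $y$. Hence $2A+B$ is the sum
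of a function of $\lambda$ and a function of $y$. The former can be absorbed
into $f_{\mu\nu}$ by a conformal transformation and the latter removed by
reparametrizing $y$, with the additive constant chosen to preserve the range
$0\le y\le1$. The solution now has the form (\ref{metric}) and satisfies the
conditions (\ref{conditions}).

Let $Y^I=\partial_\lambda T^I$. Differentiating the flow (\ref{flow}) with
respect to $\lambda$ gives the real part of the linear system
\begin{equation}
\label{linear}
Y^{0\prime}=q_iY^i,\qquad \left(\gamma_{ij}Y^j\right)'=\frac{q_iY^0}{V^2}.
\end{equation}
Its imaginary part follows from $D_y\sigma=0$ and Eq.\ (\ref{maxwell}), and
$Y^I$ is continuous across the five--branes. The vector $t^I$ is itself a
solution of Eq.\ (\ref{linear}). Moreover, for any solution,
\begin{equation}
(p_IY^I)'=\frac{q_iY^i}{V}-\frac{V'Y^0}{V^2}-p_i'Y^i
+\frac{q_it^i\,Y^0}{V^2}=0 .
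\end{equation}
It follows that $Z^I=Y^I-\frac14(p_JY^J)t^I$ also solves
Eq.\ (\ref{linear}), and that
\begin{equation}
p_IZ^I=0,\qquad
\gamma_{IJ}Y^IY^{J*}=\gamma_{IJ}Z^IZ^{J*}+\frac14|p_IY^I|^2 .
\end{equation}
The trace--free part of Eq.\ (\ref{einstein}) requires
$\gamma_{IJ}Y^IY^{J*}$ to be independent of $y$. The same is therefore true
of $\|Z\|^2\equiv\gamma_{IJ}Z^IZ^{J*}$.

To show that this constant vanishes, we continue the wall analytically
beyond the branes. Let ${\cal D}$ be the set of complex $t^i$ on which $\K$
and $\det\gamma_{ij}$ are non--zero. On a given segment, Eq.\ (\ref{line})
defines an analytic function $t^i(u)$. We call the segment {\em regular} if
this function can be continued within ${\cal D}$ to $u=\infty$, in such a
way that $u\,t^i$ is holomorphic there and has its limit in ${\cal D}$.

Regularity is generic for every intersection form. The map $t^i\mapsto p_i$
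is algebraic and has an invertible Jacobian on ${\cal D}$. Like any dominant
morphism between complex varieties of equal dimension, it is a finite
unramified covering over some non--empty Zariski--open set, ${\cal O}$.
Since $p_i$ is homogeneous, ${\cal O}$ may be taken to be invariant under
rescalings. Suppose that $q\in{\cal O}$. The line $c+qu$ then leaves
${\cal O}$ at only finitely many points, and $t^i(u)$ can be continued to
large $u$ along a path that avoids them. For large $u$, the relation
$p(ut)=q+c/u$ makes $u\,t^i$ a holomorphic function of $1/u$ with its limit
in ${\cal D}$. Thus regularity can fail only if the charges lie on a proper
algebraic subset. A segment with $q\ne0$ on which the $b^i$ are constant is
always regular, because then $t^i\propto(u-u_0)^{-1}$. This covers all
charged walls with $h^{1,1}=1$.

On a regular segment, set $\zeta_i=\gamma_{ij}Z^j$. The condition
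$p_IZ^I=0$ reads $Z^0=-Vt^i\zeta_i$, so that
\begin{equation}
\label{norm}
\frac{d\zeta_i}{du}=-q_i\,t^j\zeta_j,\qquad
\|Z\|^2=|t^i\zeta_i|^2+\gamma^{ij}\zeta_i\zeta_j^* .
\end{equation}
Hence $\zeta_i=\zeta^{(0)}_i+w(u)q_i$, where the $\zeta^{(0)}_i$ are
constants. Using $dV/du=Vq_it^i$, the equation for $w$ becomes
\begin{equation}
\frac{d(Vw)}{du}=-V\,t^i\zeta^{(0)}_i .
\end{equation}
We continue the real and imaginary parts of $\zeta_i$ separately, so that
$\|Z\|^2$ is an analytic function of $u$. As $u\to\infty$, regularity gives
$t^i=O(u^{-1})$ and $\gamma^{ij}=O(u^{-2})$, while $V\propto1/\K$ is
asymptotic to a non--zero multiple of $u^3$. Therefore $Vw=O(u^3)$, the
$\zeta_i$ remain bounded, and Eq.\ (\ref{norm}) yields
$\|Z\|^2=O(u^{-2})$. Since this function is constant, it is zero.

The metric $\gamma_{IJ}$ is positive definite on the physical wall, and
$\|Z\|^2$ has the same value on every segment. Thus $Z^I=0$ throughout, and
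$\partial_\lambda T^I$ is a $y$--independent complex multiple of $t^I$.
Integration gives $T^I=T(\lambda)\hat t^I(y)$, up to a
$\lambda$--independent shift of the axions that drops out of $F^i$ and
$D\sigma$. Eq.\ (\ref{xieq}) then fixes $\xi=Ny$.

This proves the converse: {\em if the walls in the family have a regular
segment, as they do for generic charges, then every solution of the form
(\ref{family}) that satisfies condition (\ref{independent}) is one of the
solutions (\ref{lift}).} A four--dimensional sigma model coupled to gravity
has anisotropic Bianchi type I solutions that leave any point of its target
space in any direction, and these satisfy condition (\ref{independent}).
Consequently, {\em for generic charges, no consistent truncation obtained by
promoting moduli of the wall to four--dimensional scalars can contain any
modulus other than $T$ and $z^m$.}

Neither hypothesis can be discarded. The non--separable solution of
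Ref.\ \cite{ccglp} has $\nabla_\mu\nabla_\nu\lambda=0$ and so evades
condition (\ref{independent}). For an irregular wall, take $\K=t^1t^2t^3$.
Here $t^i=1/(c_i+q_iu)$, and a segment is regular precisely when
$q_1q_2q_3\ne0$. If $q_2=q_3=0$ on all segments, we may impose
Eq.\ (\ref{ansatz}) on $T^0$ and $T^1$ alone and let $T^2$ and $T^3$ be
independent functions of $x^\mu$. The metric $\gamma_{IJ}$ is diagonal and
$Vt^1$ is independent of $y$, so
Eqs.\ (\ref{conditions})--(\ref{xieq}), (\ref{momentum}) and (\ref{maxwell})
separate as before. The truncation then has two additional chiral
multiplets.

We now turn to the cosmologies contained in Eq.\ (\ref{lift}). Let
$f_{\mu\nu}$ be an expanding Bianchi type I metric with proper time $\tau$,
mean scale factor $a$, directional expansion rates $h_1,h_2,h_3$ and mean
rate $h=\dot a/a$. Eq.\ (\ref{single}) shows that $a^3\dot\chi/s^2$ is
conserved. We suppose that this constant and the flux are both non--zero,
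and define
\begin{gather}
\nu=\frac{\dot s}{sh},\qquad P=\frac{\dot\chi^2}{3s^2h^2},\qquad
U=\frac{\U}{6h^2},\nonumber\\
\Sigma=\frac{1}{6h^2}\Big[\sum_{\alpha=1}^3(h_\alpha-h)^2
+2k_{m\bar n}\dot z^m\dot z^{n*}\Big].
\end{gather}
The Friedmann constraint is $\nu^2/3+P+U+\Sigma=1$ and the spatial Einstein
equations give $\dot h=-3h^2(1-U)$. Combining these with
Eq.\ (\ref{single}), we obtain
\begin{gather}
\frac{d\nu}{d\ln a}=6U-3P-3U\nu,\qquad
\frac{d\ln P}{d\ln a}=2\nu-6U,\nonumber\\
\frac{d\ln(U/v)}{d\ln a}=6-4\nu-6U .
\label{system}
\end{gather}
Together with the equations for $(h_\alpha-h)/h$, $z^m$ and $\dot z^m/h$,
these form an autonomous system. The constraint allows the first equation to
be written as $d\nu/d\ln a=3U(3-\nu)+\nu^2-3+3\Sigma$, and it follows that
\begin{equation}
\label{monotone}
{\cal F}=\frac{PU}{v\,(3-\nu)^4}\qquad\mbox{satisfies}\qquad
\frac{d\ln{\cal F}}{d\ln a}=\frac{6\left[(\nu-1)^2+2\Sigma\right]}{3-\nu}
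\ge0 .
\end{equation}

Suppose that $z^m$ remains in a compact part of its moduli space. The orbit
is then bounded, and Eq.\ (\ref{monotone}) keeps $PU$ away from zero. By
LaSalle's invariance principle \cite{we}, the orbit approaches an invariant
set on which $\nu=1$ and $\Sigma=0$. On this set Eq.\ (\ref{system}) gives
$P=U=1/3$, and Eq.\ (\ref{zeq}) gives $\partial v/\partial z^m=0$. The
corresponding exact solutions are
\begin{equation}
\label{scaling}
f_{\mu\nu}dx^\mu dx^\nu=-d\tau^2+\tau\,d{\bf x}^2,\qquad
T=v^{1/4}(1\pm i)\,\tau^{1/2},\qquad \frac{\partial v}{\partial z^m}=0 ,
\end{equation}
up to a constant shift of $\chi$. Thus {\em every such braneworld
isotropizes, its expansion--normalized variables tend to those of
Eq.\ (\ref{scaling}), and its complex structure approaches the critical set
of $v$.} These critical points are the attractor points of a black hole
with charge $N$ \cite{fgk}.

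For the early--time behaviour, we restrict to isotropic models with $z^m$
at a critical point, so that $\Sigma=0$. The resulting planar system belongs
to the four--dimensional axion--dilaton family analysed by Sonner and
Townsend \cite{st}, who found its scaling solution. Related cyclical
behaviour in string cosmology was described in Ref.\ \cite{bcl}. In the
present case $h^6P^2U\propto a^{-12}$, so $h$ is bounded below by a multiple
of $a^{-2}$ and $a=0$ is reached in finite proper time. Consider any
solution other than (\ref{scaling}). If ${\cal F}$ had a positive limit as
$a\to0$, the argument above would give it the same limit at both ends of the
orbit. It would then be constant, and the solution would be (\ref{scaling}).
Hence $PU\to0$, and the past limit set lies on the boundary of the phase
space.

This boundary consists of two orbits joining the equilibria
$\nu=\pm\sqrt3$, which are the massless scalar solutions of
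Ref.\ \cite{lidsey}. The variable $\nu$ decreases along $U=0$ and increases
along $P=0$. If $\nu\ge0$ for all small $a$, the past limit set, being
invariant, must be the single point $\nu=\sqrt3$. There
$d\ln U/d\ln a\to6-4\sqrt3<0$, so $U$ would grow without bound as $a\to0$,
contrary to the constraint. If instead $\nu\le0$ for all small $a$, then
$d\ln P/d\ln a\to-2\sqrt3$ and the same contradiction arises for $P$. It
follows that {\em the brane separation passes through infinitely many maxima
and minima as the singularity is approached.} This requires both the axion
and the flux, and so does not occur in the truncations of
Refs.\ \cite{lidsey,lidsey2,ls}. Corrections to the action (\ref{action})
are expected to intervene sufficiently close to the singularity.

To summarize, the exact correspondence between four--dimensional
cosmologies and heterotic braneworlds extends from the universal sector to
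every Calabi--Yau three--fold and every BPS wall. It accommodates
five--branes, one complex scaling modulus, all of the complex structure
moduli and the flux superpotential simultaneously, and for generic charges
no other modulus of the wall can be included. The fermionic reduction, the
classification of the enlarged truncations for irregular walls, and
solutions whose $y$--profiles are not BPS walls remain to be studied.

\end{document}
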